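\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Continuous Euclidean $k$-Center in Every Dimension:\\ The Joint Dependence on $k$ and $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuous Euclidean $k$-center problem asks for $k$ congruent balls of smallest radius that cover $n$ given points in $\R^d$. Under the Exponential Time Hypothesis (ETH), the exponent of $n$ in its running time is known to grow like $k^{1-1/d}$ when $d$ is fixed, and like $d$ when $k=2$. We bound the exponent in both parameters at once. None of our constants in the exponent depends on $k$ or $d$.
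\begin{description}
\item[Lower bound:] Under ETH, there are constants $\delta>0$ and $d_0$ such that, for every $k\ge2$ and every $d\ge d_0$, the problem has no $O(n^{\delta d k^{1-1/d}})$-time algorithm. Thus the two known bounds multiply.
\item[Upper bound:] The problem can be solved in time $n^{O(d\cdot\min\{k,\,\sqrt d\,k^{1-1/d}\})}$.
\end{description}
This determines the exponent up to a factor $O(\sqrt{\log k})$ for all $k\ge 2$ and $d\ge d_0$, and up to a constant factor when also $d\ge\log k$. It also shows that the exponent of the continuous problem exceeds that of the discrete problem by a factor $\Omega(\sqrt d)$. The main ingredient is a routing network made of unit balls in which moving a value costs a number of balls proportional to the Euclidean distance travelled, with a constant independent of the dimension.
\end{abstract}

\section{Introduction}

Given $n$ points in $\R^d$ and an integer $k$, the (continuous) Euclidean $k$-center problem asks for $k$ centers, placed anywhere in $\R^d$, that minimize the largest distance from an input point to its nearest center. In the \emph{discrete} problem the centers must be input points. A smallest enclosing ball is determined by at most $d+1$ points, so exhaustive search solves the continuous problem in time $n^{O(dk)}$. The problem is therefore polynomial for fixed $k$ and $d$, and the basic question is the degree of the polynomial. This question has been studied one parameter at a time.

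\paragraph{Fixed dimension.}
Hwang, Lee and Chang~\cite{HLC} gave an $n^{O(\sqrt k)}$-time algorithm in the plane. Agarwal and Procopiuc~\cite{AP} obtained $n^{O(k^{1-1/d})}$ for every constant $d$. Blank, Bringmann, Chalermsook, Karthik, Kolbe, Le and van Wordragen~\cite{BBC} recently proved that, for each fixed $d\ge2$, ETH excludes time $f(k)\,n^{o(k^{1-1/d})}$. Their work builds on Marx and Sidiropoulos~\cite{MS} and follows the corresponding result of Chitnis and Saurabh~\cite{CS} for the discrete problem. In all these results the constant in the exponent depends on $d$ in an unspecified way.

\paragraph{Fixed number of centers.}
When $d$ is part of the input, the problem is NP-hard already for $k=2$~\cite{Meg}. Cabello, Giannopoulos, Knauer, Marx and Rote~\cite{CGKMR} showed that ETH excludes time $n^{o(d)}$ in this case.

\medskip
These two lower bounds are consistent with an exponent as small as $d+k^{1-1/d}$. They even allow the $k$-dependent term to shrink as $d$ grows.

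\begin{question}\label{q:lower}
Do the two sources of hardness multiply? That is, must the exponent be $\Omega(d\,k^{1-1/d})$?
\end{question}

\begin{question}\label{q:upper}
Is there an algorithm with exponent $\mathrm{poly}(d)\cdot k^{1-1/d}$?
\end{question}

We answer both questions affirmatively.

\subsection{Technical Challenges}

\paragraph{Using all coordinates of every center.}
In the reduction of~\cite{BBC}, each ball moves essentially in a plane and stores $O(\log n)$ bits. To gain a factor $d$, every ball has to store $\Omega(d\log n)$ bits. Cabello et al.\ achieve this for two balls. With many balls, the same $d$ dimensions are also needed to arrange the balls in space. We cannot reserve half of the dimensions for storage, because arranging the balls in the other half would give only $k^{1-2/d}$.

\paragraph{Wiring without losing a factor of $d$.}
The lower bounds in~\cite{MS,BBKMZ,BBC} route wires along the axes of a grid. In a grid with $k$ vertices a typical route has length about $d\,k^{1/d}$. This loses exactly the factor that we are trying to gain. We need routes of length $O(k^{1/d})$ with an absolute constant. For large $d$ this is much less than $\log k$, so no network of bounded degree has such short routes. Some balls must touch exponentially many others, and each ball must still have a private part of its boundary by which we can hold it in place.

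\subsection{Our Results}

Coordinates are rational, and all running times may contain an additional factor polynomial in their bit length. Logarithms are in base two.

\begin{theorem}[Lower bound]\label{thm:lower}
Assuming ETH, there are constants $\delta>0$ and $d_0$ such that the following holds for every $k\ge2$ and every $d\ge d_0$. Euclidean $k$-center in $\R^d$ cannot be solved in time $O(n^{\delta dk^{1-1/d}})$, and it has no $(1+\eps)$-approximation scheme running in time $O((n/\eps)^{\delta dk^{1-1/d}})$.
\end{theorem}

The theorem is a statement about each individual pair $(k,d)$, and the constant hidden in the $O(\cdot)$ may depend on that pair. For $d<d_0$ the factor $d$ is a constant, and the corresponding asymptotic statement is Theorem~1 of~\cite{BBC}.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $d\ge 2$ and $s=\min\{k,\sqrt d\,k^{1-1/d}\}$. Euclidean $k$-center in $\R^d$ can be solved exactly in time $n^{O(ds)}$, and its discrete version in time $n^{O(s)}$. The constants in the exponents are absolute.
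\end{theorem}

Let $e(k,d)$ be the infimum of all $a$ such that $k$-center in $\R^d$ can be solved in time $O(n^a)$. Define $e_{\rm disc}(k,d)$ in the same way for the discrete problem.

\begin{corollary}\label{cor}
Assume ETH, and let $k\ge2$ and $d\ge d_0$. With constants independent of $k$ and $d$:
\begin{enumerate}
\item $\Omega(dk^{1-1/d})\le e(k,d)\le O(dk^{1-1/d}\sqrt{\log k})$.
\item If $d\ge\log k$, then $e(k,d)=\Theta(dk)$, so exhaustive search is optimal up to a constant factor in the exponent.
\item $e(k,d)\ge\Omega(\sqrt d)\cdot e_{\rm disc}(k,d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ratio of the two bounds on $e(k,d)$ is $O(\min\{k^{1/d},\sqrt d\})$. If $d\ge\log k$ then $k^{1/d}\le2$, and otherwise $\sqrt d\le\sqrt{\log k}$. The last item compares Theorem~\ref{thm:lower} with the discrete bound of Theorem~\ref{thm:upper}.
\end{proof}

The last item contrasts with the planar case $k=2$, where the known algorithms for the continuous problem are faster than those for the discrete one (see~\cite{BBC}).

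\paragraph{What we do not prove.}
Our bounds do not match when $d$ and $k^{1/d}$ are both large, and we do not know whether the factor $\sqrt d$ in Theorem~\ref{thm:upper} is necessary. The constant $d_0$ is large and we have not optimized it. Our results also say nothing about the gap between the hardness factor $1.82$ of Feder and Greene~\cite{FG} and the approximation ratio $2$.

\subsection{Organization of the Paper}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} collects definitions. Section~\ref{sec:gadget} turns constraint satisfaction problems into point sets. Section~\ref{sec:router} builds the routing network and proves Theorem~\ref{thm:lower}. Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}.

\section{Proof Overview}\label{sec:overview}

\paragraph{Storing values in a ball.}
We place one unit ball at each node of a graph drawn in $\R^d$, so that adjacent balls overlap slightly. As in~\cite{BBC}, anchor points keep each ball close to its intended position. Our drawing spreads through all $d$ dimensions, but it is \emph{locally flat}: the centers near any one ball span only a small fraction of the dimensions. The ball is left free to move in $\Omega(d)$ directions orthogonal to this span. A point on the rim where two spheres meet then expresses a disjunction of two linear inequalities, one for each ball. Following the idea in~\cite{CGKMR} of using many orthogonal planes, we store one variable in each plane, here as a point on a parabola. This lets us impose arbitrary binary constraints between variables in adjacent balls.

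\paragraph{Routing.}
We give the wires addresses in a $(d-1)$-dimensional grid of side $m$, and use the last axis as time. An odd-even transposition network runs on all coordinates of the address \emph{simultaneously}, so it reaches every address in $O(m)$ steps. One step may change a constant fraction of the coordinates. If the grid has spacing $1/\sqrt{d-1}$, such a step has constant Euclidean length, and a ball of constant radius contains $2^{O(d)}$ addresses. Scaling everything by an absolute constant multiplies volumes by $2^{\Omega(d)}$, which makes room for all the wires. A step is carried out by complete bipartite switches of exponential size, whose two sides are spherical codes in orthogonal subspaces.

The network has $N\approx m^{d-1}$ wires and $k=O(Nm)$ balls. It can verify a $3$-coloring instance of size $\Omega(Nd\log n)$. The method of spreading a sparse instance over a few large-domain variables along a flow is due to Marx~\cite{Marx}; see also~\cite{KMPS,CDNW}. The geometric part can be read as a dimension-free counterpart of the thick embeddings of Kolmogorov and Barzdin~\cite{KB,GG} and of cube wiring~\cite{BBKMZ}.

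\paragraph{The algorithm.}
In a minimum cover, most pairs of centers are at distance $\Omega(k^{1/d})$. A random projection shrinks these distances by a factor $O(\sqrt d)$, so some slab of constant width separates the centers and contains only $O(\sqrt d\,k^{1-1/d})$ of them. We guess these centers and recurse. The guess-and-recurse scheme is that of~\cite{HLC,AP}. Hyperplane separators for disjoint unit balls appear in~\cite{AKP,HKM}, and Spalding-Jamieson and Stock~\cite{SS} recently obtained a $\sqrt d$ dependence for separators of ball graphs.

\section{Preliminaries}\label{sec:prelim}

\begin{hypothesis}[ETH~\cite{IP,IPZ}]
For some $c>0$, satisfiability of $3$-CNF formulas with $n$ variables cannot be decided in time $O(2^{cn})$.
\end{hypothesis}

We use the following standard consequence of the sparsification lemma.

\begin{lemma}[\cite{IPZ}; see \cite{CFG}]\label{lem:col}
Assuming ETH, there is $c_0>0$ such that $3$-colorability of $M$-vertex graphs of maximum degree $4$ cannot be decided in time $O(2^{c_0M})$.
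\end{lemma}

Let $\theta$ be uniform on the unit sphere of a $d'$-dimensional subspace of $\R^d$. The standard bound on the measure of a spherical cap states that, for every unit vector $w\in\R^d$ and $0<t<1$,
\begin{equation}\label{eq:cap}
\Pr[\ip{\theta}{w}\ge t]\le(1-t^2)^{(d'-1)/2}.
\end{equation}
Consequently, if $\|Y-Z\|\ge\rho>h$, then
\begin{equation}\label{eq:ray}
\Pr[\text{the ray from $Z$ in direction $\theta$ comes within distance $h$ of $Y$}]\le(h/\rho)^{d'-1}.
\end{equation}
In Sections~\ref{sec:gadget} and~\ref{sec:router} we assume that $d$ exceeds a sufficiently large absolute constant.

\paragraph{Layouts.}
Suppose that each node $v$ of a graph $G$ is assigned a point $c_v\in\R^d$. Call distinct nodes $u,v$ \emph{near} if $\|c_u-c_v\|\le5$. Let $W_v$ be the span of the vectors $c_u-c_v$ over all $u$ near $v$. The assignment is a \emph{layout} if:
\begin{enumerate}
\item[(L1)] $\|c_u-c_v\|\ge1.8$ for all distinct $u,v$;
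\item[(L2)] $\|c_u-c_v\|\le1.95$ for every edge $uv$;
\item[(L3)] $\dim W_v\le d/8$ for every $v$;
\item[(L4)] every node is near at most $e^{d/20}$ nodes.
\end{enumerate}
The graph $G$ is \emph{admissible in $\R^d$} if it is bipartite, has a perfect matching, and has a layout.

\paragraph{Instances on a graph.}
Put $g=\lfloor d/12\rfloor$. A \emph{$G$-instance} with domain $[q]=\{1,\dots,q\}$, where $q\ge2$, has $g$ variables at each node of $G$. It also has a list of \emph{forbidden pairs} $(y=a,\ y'=b)$, where $y$ and $y'$ are variables at adjacent nodes. It is satisfiable if some assignment avoids every forbidden pair.

\section{From Constraints to $k$-Center}\label{sec:gadget}

\begin{proposition}\label{prop:gadget}
Fix $d$ and a graph $G$ with $k$ nodes that is admissible in $\R^d$. Let $\tau=(40000\,d^3q^8)^{-1}$. From a $G$-instance with domain $[q]$ one can compute, in time $O(q^2\,\mathrm{polylog}\,q)$, a set of $O(q^2)$ points in $\R^d$ with $O(\log q)$-bit rational coordinates such that:
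\begin{enumerate}
\item if the instance is satisfiable, the optimal $k$-center radius is at most $1+0.6\tau$;
\item otherwise, the optimal radius exceeds $1+0.8\tau$.
\end{enumerate}
The hidden constants depend on $G$ and $d$.
\end{proposition}

\subsection{Linear Clauses}

We first replace the instance by disjunctions of linear inequalities. A variable $y$ at a node $v$ gets three real coordinates. The coordinates $y_1,y_2$ belong to $v$, and $y_0$ belongs to the partner of $v$ in the perfect matching. Each node $v$ thus owns a vector $\zeta_v\in\R^{3g}$. The value $a$ is encoded by $(y_0,y_1,y_2)=(a,a,a^2)$. For each variable $y$ we introduce the clauses
\begin{align}
&(y_0\ge a+1)\vee(y_2\le a^2)\quad(1\le a<q), && (y_0\le q-1)\vee(y_2\le q^2),\label{cl:1}\\
&(y_0\le a-1)\vee(y_1\ge a)\quad(1<a\le q), && (y_0\ge2)\vee(y_1\ge1).\label{cl:2}
\end{align}
For each forbidden pair $(y=a,\ y'=b)$ we introduce the clause
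\begin{equation}\label{cl:3}
(2ay_1-y_2\le a^2-1)\vee(2by'_1-y'_2\le b^2-1).
\end{equation}
There are $O(q^2)$ clauses. The two literals of a clause belong to adjacent nodes. Each literal has the form $\ip{w}{\zeta_v}\ge b$ with $1\le\|w\|\le3q$ and $|b|\le q^2$. Put $\vartheta=1/(5q)$, and say that such a literal \emph{almost holds} if $\ip{w}{\zeta_v}\ge b-\vartheta$.

\begin{lemma}\label{lem:clauses}
The encoding of a satisfying assignment satisfies all clauses. Conversely, if there are real vectors $\zeta_v$ for which every clause has a literal that almost holds, then the instance is satisfiable.
\end{lemma}

\begin{proof}
Every encoded value satisfies \eqref{cl:1} and \eqref{cl:2}. If $y$ encodes $a'$, then $2ay_1-y_2=a^2-(a-a')^2$. Hence the first literal of \eqref{cl:3} holds exactly when $a'\ne a$, and similarly for the second. This proves the first claim.

For the converse, give $y$ a value $a\in[q]$ that is nearest to $y_0$. If $a<q$ then $y_0\le a+\frac12$, and if $a=q$ then $y_0\ge q-\frac12$. In either case \eqref{cl:1} forces $y_2\le a^2+\vartheta$. In the same way \eqref{cl:2} forces $y_1\ge a-\vartheta$. Therefore
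\[
2ay_1-y_2\ge a^2-(2q+1)\vartheta>a^2-1+\vartheta .
\]
So if a forbidden pair occurred, neither literal of its clause \eqref{cl:3} would almost hold.
\end{proof}

\subsection{Reduction}

Fix a layout $(c_v)$ of $G$, and set
\[
\eta=\frac1{200d^2q^6},\qquad \gamma=\frac{\eta}{30q^2}.
\]
Then $\tau=dq^4\eta^2$ and
\begin{equation}\label{eq:params}
(d+2)\tau\le0.3\gamma .
\end{equation}

\paragraph{Storage directions.}
Take orthogonal subspaces $U_0,U_1$ of dimension $\lfloor d/2\rfloor$, one for each side of the bipartition. For a node $v$ on side $i$, choose a $3g$-dimensional subspace $V_v\subseteq U_i\cap W_v^\perp$. This is possible by (L3), since $3g\le d/4$. Identify $V_v$ with $\R^{3g}$ by an orthonormal basis. For each edge $uv$, the spaces $V_u$, $V_v$ and $\R(c_v-c_u)$ are mutually orthogonal. The ball of $v$ is meant to have center $c_v+\eta\zeta_v$.

\paragraph{Anchor points.}
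Choose unit vectors $f_v\perp V_v+W_v$, one node at a time, so that $|\ip{f_u}{f_v}|\le\frac12$ whenever $u$ and $v$ are near. The available subspace has dimension at least $5d/8$. By \eqref{eq:cap}, each earlier $f_u$ excludes at most a fraction $2(3/4)^{(5d/8-1)/2}\le e^{-d/12}$ of its unit sphere. By (L4), a valid choice always exists.

Extend $f_v$ to an orthonormal basis of $V_v^\perp$. The anchor points of $v$ are
\[
c_v\pm f_v\qquad\text{and}\qquad c_v\pm\tfrac15(4f_v+3b)\quad\text{for every other basis vector } b .
\]

\paragraph{Clause points.}
Consider a clause $(\ip{w}{\zeta_u}\ge b)\vee(\ip{w'}{\zeta_v}\ge b')$. Put
\[
\alpha=\frac{w}{\|w\|}\in V_u,\quad \beta=\frac{w'}{\|w'\|}\in V_v,\quad
s=\frac{\eta(b-\vartheta/2)}{\|w\|},\quad t=\frac{\eta(b'-\vartheta/2)}{\|w'\|}.
\]
Note that $|s|,|t|\le\sqrt\tau$. Write $c_v-c_u=2h\,\mathbf e$ with $\|\mathbf e\|=1$, and let $\kappa=\sqrt{(1-h^2)/2}$. By (L1) and (L2), $0.9\le h\le0.975$ and $0.15\le\kappa\le0.31$. The point of this clause is $p=p_0+\xi$, where
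\[
p_0=\frac{c_u+c_v}2+\kappa(\alpha+\beta),\qquad
\xi=\frac{\kappa(s-t)}{2h}\,\mathbf e+\frac{s+t}4(\alpha+\beta).
\]
Here $\|p_0-c_u\|=\|p_0-c_v\|=1$ and $\|\xi\|\le2\sqrt\tau$. Let $P$ be the set of all anchor points and clause points.

\begin{lemma}\label{lem:eval}
Suppose that $\|x\|^2\le2\tau$ and that the component of $x$ orthogonal to $V_u$ has norm at most $3\tau\sqrt d$. Then
\[
\Bigl|\,\|p-(c_u+x)\|^2-1-2\kappa\bigl(s-\ip{\alpha}{x}\bigr)\Bigr|\le d\tau .
\]
The same holds with $v,\beta,t$ in place of $u,\alpha,s$.
\end{lemma}

\begin{proof}
The unit vector $\nu=p_0-c_u$ equals $h\mathbf e+\kappa\alpha+\kappa\beta$. Hence $\ip{\nu}{\xi}=\kappa(s-t)/2+\kappa(s+t)/2=\kappa s$. The component of $\nu$ in $V_u$ is $\kappa\alpha$, so $\ip{\nu}{x}$ differs from $\kappa\ip{\alpha}{x}$ by at most $3\tau\sqrt d$. Now expand
\[
\|p-(c_u+x)\|^2=1+2\ip{\nu}{\xi}-2\ip{\nu}{x}+\|\xi-x\|^2 .
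\]
The total error is at most $6\tau\sqrt d+12\tau\le d\tau$. For $v$ the vector is $\nu=-h\mathbf e+\kappa\alpha+\kappa\beta$, and $\ip{\nu}{\xi}=\kappa t$.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If the instance is satisfiable, then $P$ is covered by $k$ balls of squared radius $1+\tau$.
\end{lemma}

\begin{proof}
Let $(\zeta_v)$ encode a solution, and center the ball of $v$ at $c_v+x_v$, where $x_v=\eta\zeta_v\in V_v$. Then $\|x_v\|^2\le3gq^4\eta^2\le\tau$. Every anchor point of $v$ differs from $c_v$ by a unit vector orthogonal to $V_v$, so it is covered.

Take a clause, and suppose that its literal $\ip{w}{\zeta_u}\ge b$ holds. Then $\ip{\alpha}{x_u}-s\ge\eta\vartheta/(2\|w\|)\ge\gamma$. By Lemma~\ref{lem:eval} and \eqref{eq:params}, the squared distance from the clause point to $c_u+x_u$ is at most $1-0.3\gamma+d\tau\le1$.
\end{proof}

\subsection{Soundness}

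\begin{lemma}\label{lem:sound}
If $P$ is covered by $k$ balls of squared radius $1+2\tau$, then the instance is satisfiable.
\end{lemma}

\begin{proof}
\emph{First step: there is one ball for each node.}
If $u$ and $v$ are near, then $c_u-c_v$ is orthogonal to $f_u$ and $f_v$. Hence
\[
\|(c_u+f_u)-(c_v\pm f_v)\|^2\ge1.8^2+2-2\cdot\tfrac12=4.24 .
\]
If $u\neq v$ are not near, this distance exceeds $3$. In both cases it exceeds the diameter of a ball. So each of the $k$ balls contains exactly one of the $k$ points $c_v+f_v$, and the ball containing $c_v+f_v$ also contains $c_v-f_v$. Write its center as $c_v+x_v$.

For any unit vector $f$, if this ball contains both points $c_v\pm f$, then $\|x_v\|^2+2|\ip{x_v}{f}|\le2\tau$. In particular $\|x_v\|^2\le2\tau$ and $|\ip{x_v}{f_v}|\le\tau$.

\emph{Second step: each ball moves essentially within $V_v$.}
Let $f=\pm\frac15(4f_v+3b)$, and let $u$ be near $v$ at distance $r\ge1.8$. Since $f_v\perp c_u-c_v$,
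\[
\|c_v+f-c_u\|^2\ge1+r^2-\tfrac65r\ge2.08 .
\]
Nodes that are not near $v$ are even farther from $c_v+f$. So only the ball of $v$ can contain this anchor point, and therefore $|\ip{x_v}{f}|\le\tau$. It follows that $|\ip{x_v}{b}|\le3\tau$ for every basis vector $b$ of $V_v^\perp$. Thus $x_v$ meets the assumptions of Lemma~\ref{lem:eval}.

\emph{Third step: reading off a solution.}
Consider a clause on the edge $uv$, and any third node $z$. The squared distances from any point to $c_u,c_v,c_z$ sum to at least one third of the sum of the three squared pairwise distances. By (L1) this is at least $3.24$. Hence $\|p_0-c_z\|^2\ge1.24$, and the ball of $z$ does not contain the clause point.

So, say, the ball of $u$ contains it. Lemma~\ref{lem:eval} and \eqref{eq:params} give $2\kappa(s-\ip{\alpha}{x_u})\le(d+2)\tau\le0.3\gamma$, and hence $\ip{\alpha}{x_u}\ge s-\gamma$. For every node $u$, let $\eta\zeta_u$ be the projection of $x_u$ to $V_u$. Then
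\[
\ip{w}{\zeta_u}\ge b-\vartheta/2-3q\gamma/\eta=b-\vartheta .
\]
Every clause therefore has a literal that almost holds, and Lemma~\ref{lem:clauses} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
The layout and the bases do not depend on the instance. They are constrained only by semialgebraic conditions with rational coefficients, so we may take them to be algebraic and build them into the reduction. We round each point of $P$ to a rational point within distance $\tau/10$, which takes $\mathrm{polylog}\,q$ time per point. Rounding changes the optimal radius by at most $\tau/10$. Finally, $\sqrt{1+\tau}+\tau/10\le1+0.6\tau$ and $\sqrt{1+2\tau}-\tau/10>1+0.8\tau$.
\end{proof}

\section{Routing Networks in $\R^d$}\label{sec:router}

Call a graph an \emph{$N$-router} if it has $N$ sources $s_a$, a further $N$ sinks $t_c$, and a path $Q_{a,c}$ from $s_a$ to $t_c$ for each of the $N^2$ pairs $(a,c)$, such that every node lies on at most $N$ of these paths. Subdividing edges preserves this property.

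\begin{proposition}\label{prop:router}
There is an absolute constant $C$ such that, for every $k\ge2$ and every sufficiently large $d$ (independently of $k$), there is an $N$-router with at most $k$ nodes that is admissible in $\R^d$ and has $N\ge k^{1-1/d}/C$.
\end{proposition}

\subsection{The Network}

Let $D=d-1$ and $J=10^4$. Take $m\ge1$ and side lengths $m_1,\dots,m_D\in\{m,m+1\}$. The \emph{addresses} are the elements of $A=[m_1]\times\dots\times[m_D]$, and $N=|A|$. We regard $A$ as a product of cyclic groups.

In round $i$ of the odd-even transposition network on a row of cells, cell $j$ is paired with cell $j+1$ for all $j\equiv i\pmod 2$, and each pair may swap its contents. Every permutation of at most $m+1$ cells can be realized in $m+1$ rounds~\cite[Section~5.3.4]{Knuth}.

Split the $D$ coordinates into $J$ blocks of size at most $\lceil D/J\rceil$. Split each of the $m+1$ rounds into $J$ \emph{steps}, one for each block. There are $L=J(m+1)$ steps. At a given step, call two addresses equivalent if they agree outside the current block, and in each coordinate of the block they are equal or paired in the current round. An equivalence class at a given step is a \emph{switch}. It contains at most $2^{\lceil D/J\rceil}$ addresses.

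The network has an input node and an output node for each step $t$ and address $u$. In every switch, all input nodes are adjacent to all output nodes. For $t<L$, a \emph{wire} joins the output node of $(t,u)$ to the input node of $(t+1,u)$. The sources are the input nodes of step $1$, and the sinks are the output nodes of step $L$.

\begin{lemma}\label{lem:network}
The network is an $N$-router. If each wire is subdivided into an odd number of edges, the resulting graph is bipartite and has a perfect matching.
\end{lemma}

\begin{proof}
Fix $\Delta\in A$. For each coordinate $j$, choose swaps that realize the cyclic shift by $\Delta_j$. At each step, the swaps of the current block define a permutation of $A$ that preserves every switch. We obtain $N$ vertex-disjoint paths $Q_{a,a+\Delta}$, one for each $a\in A$. As there are $N$ choices of $\Delta$, each node lies on at most $N$ paths.

For the second claim, put the input nodes and the output nodes on opposite sides. Match the two nodes of each pair $(t,u)$, and match the even number of interior nodes of each wire consecutively.
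\end{proof}

\subsection{The Layout}

\begin{lemma}\label{lem:layout}
The wires can be subdivided, each into an odd number of edges bounded by an absolute constant, so that the resulting graph has a layout in $\R^d$.
\end{lemma}

\begin{proof}
Choose absolute constants $R_1,R_2,\Lambda$, in this order, so large that the ratios
\begin{equation}\label{eq:ratios}
\frac{5}{R_1-21},\qquad\frac{R_1}{R_2-21},\qquad\frac{R_1+1}{\Lambda/20-R_1-1},\qquad\frac{R_2}{\Lambda}
\end{equation}
are positive and at most $10^{-3}$. We take $d$ large compared with these constants.

\paragraph{Base points.}
The \emph{base point} of $(t,u)$ is $(u/\sqrt D,\,10t)\in\R^d$. Any ball of radius $50$ contains at most $250^d$ base points. Indeed, at most $11$ values of $t$ occur. For each of them, the unit cubes centered at the relevant addresses are disjoint and lie in a $D$-dimensional ball of radius $50.5\sqrt D$, whose volume is at most $(50.5\sqrt{2\pi e})^D\le209^D$.

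The wire leaving $(t,u)$ is assigned the base point of $(t,u)$. A switch $\sigma$ is assigned the base point $b_\sigma$ of one of its addresses, which is within distance $1$ of the base points of the others. If a wire joins $\sigma$ to $\sigma'$, then $10\le\|b_\sigma-b_{\sigma'}\|\le10.2$.

Choose a center $o_\sigma$ for each switch in turn, within distance $\Lambda$ of $\Lambda b_\sigma$ and at distance at least $R_2$ from all earlier centers. The earlier centers exclude at most a fraction $250^d(R_2/\Lambda)^d<1$ of the available volume, so this is possible.

\paragraph{Stars.}
Fix orthogonal subspaces $E_{\rm in},E_{\rm out}$ of dimension $\lfloor d/20\rfloor$, and let $E$ be their sum. Each of the two contains $2^{\lceil D/J\rceil}$ unit vectors with pairwise inner products below $0.1$. They can be chosen greedily, because by \eqref{eq:cap} one vector excludes at most a fraction $0.99^{(\lfloor d/20\rfloor-1)/2}<2^{-\lceil D/J\rceil}$ of the sphere.

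Give the input nodes of a switch $\sigma$ distinct vectors $a$ from the family in $E_{\rm in}$, and give its output nodes distinct vectors from the family in $E_{\rm out}$. Place each node at $o_\sigma+1.35a$. An input node and an output node are then at distance $1.35\sqrt2\in[1.8,1.95]$.

If a wire is attached to the node, it begins with a \emph{spoke} consisting of the points $o_\sigma+(1.35+1.9j)a$ for $j=1,\dots,10$. The last of these is the \emph{tip}. The switch and its spokes form the \emph{star} of $\sigma$. It lies in $o_\sigma+E$, within distance $21$ of $o_\sigma$. Two nodes of a star in different directions, at radii $r$ and $r'$, have squared distance at least $0.9(r^2+r'^2)>1.8^2$. In particular, different tips are more than $27$ apart.

\paragraph{Links.}
For each wire it remains to join two tips $T$ and $T'$ by a \emph{link}. We have $7\Lambda\le\|T-T'\|\le13\Lambda$. Put $\mu=\Lambda/10$, choose unit vectors $\theta,\theta'\in E^\perp$, and let
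\[
X=T+\mu\theta,\qquad X'=T'+\mu\theta' .
\]
The link consists of the two \emph{legs} $TX$ and $T'X'$ and the \emph{bridge} $XX'$. Subdivide each of these segments evenly into edges of length in $[1.8,1.95]$. The segments are long, so we can do this while making the total number of edges of the wire odd. This number is $O(\Lambda)$. We count $T,T'$ as nodes of their stars, and $X,X'$ as nodes of the bridge.

We choose the links one at a time, subject to three conditions.
\begin{enumerate}
\item[(a)] Every node of the link is at distance more than $R_1$ from every center $o_\sigma$, except that a node of a leg may be close to the center of the star at which that leg starts.
\item[(b)] Every node of the link is at distance more than $5$ from all nodes of earlier links.
\item[(c)] The angles at $X$ and $X'$ are at least $60^\circ$.
\end{enumerate}
Take $\theta,\theta'$ independent and uniform on the unit sphere of $E^\perp$, and let $d'=\dim E^\perp\ge0.9d$. We show that (a)--(c) hold with positive probability.

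Call the centers $o_\sigma$ and the nodes of earlier links \emph{obstacles}. A link stays within distance $17\Lambda$ of $\Lambda$ times its base point. So only switches and links whose base points are within distance $50$ of ours are relevant. These contribute $O(\Lambda)\cdot250^d$ obstacles.

Consider the leg at $T$, which starts at the star of $\sigma$. Any other center is at distance at least $R_2-21$ from $T$. An earlier leg that starts at the same star is harmless: the two legs project orthogonally onto different tips in $o_\sigma+E$, so they are more than $27$ apart. Every other node of an earlier link is at distance at least $R_1-21$ from $T$, by condition (a) for that link. By \eqref{eq:ray} and \eqref{eq:ratios}, any one obstacle makes this leg violate (a) or (b) with probability at most $10^{-3(d'-1)}$. The same holds for the other leg.

For the bridge, fix $O(\Lambda)$ evenly spaced values $\lambda\in[0,1]$ such that every point of the bridge is within distance $1$ of one of the points $(1-\lambda)X+\lambda X'$. If $\lambda\le\frac12$, this point equals $Z+r\theta$, where $r\ge\mu/2$ and $Z$ is independent of $\theta$. It can be within distance $R_1+1$ of an obstacle $Y$ only if $\|Y-Z\|\ge\mu/2-R_1-1$. By \eqref{eq:ray} and \eqref{eq:ratios}, this has probability at most $10^{-3(d'-1)}$. If $\lambda>\frac12$, use $\theta'$ instead.

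Altogether, (a) or (b) fails with probability at most $O(\Lambda^2)\cdot250^d\cdot10^{-3(d'-1)}$. Since $10^{2.7}>500$, this tends to $0$ as $d$ grows.

For (c), let $w$ be the unit vector along $T'-T$. The unit vector along $X'-X$ differs from $w$ by at most $4\mu/(7\Lambda)<0.1$. So (c) holds whenever $|\ip{\theta}{w}|\le0.4$ and $|\ip{\theta'}{w}|\le0.4$. By \eqref{eq:cap}, this also fails with probability tending to $0$. Hence a valid link exists.

\paragraph{Verification.}
Property (L2) holds by construction. For (L1), we have already checked pairs of nodes within a star. Different stars are far apart, and different links are more than $5$ apart by (b). By (a), a link node is far from every star, except that a leg node may be close to the star where its leg starts. It is at distance at least $1.8$ from that star, because the leg is orthogonal to $E$. Within a link, the two legs are far apart. Two nodes on different sides of a corner, at distances $r,r'\ge1.8$ from it, have squared distance at least $r^2+r'^2-rr'\ge1.8^2$ by (c).

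The same observations show that a node $v$ and all nodes near it lie in the union of one star and one link. If $v$ is in a star, then a leg comes within distance $5$ of $v$ only if its tip does, and at most one tip does. If $v$ is in a link, then no other link is near it, and the only star that can be near it is the one at which its leg starts. Therefore
\[
W_v\subseteq E+\mathrm{span}\{\theta,\theta',X'-X\}
\]
for a single link, and $\dim W_v\le d/10+3\le d/8$. The number of nodes near $v$ is at most $22\cdot2^{\lceil D/J\rceil}+O(\Lambda)\le e^{d/20}$. This proves (L3) and (L4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:router}]
By Lemmas~\ref{lem:network} and~\ref{lem:layout}, for every $N=m^{D-i}(m+1)^i$ with $0\le i\le D$ there is an admissible $N$-router. Its number of nodes is $O(NL)$, and hence at most $C_1Nm\le C_1N^{d/(d-1)}$ for an absolute constant $C_1\ge1$.

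The available values of $N$ start at $1$, and consecutive values differ by a factor at most $2$. If $k\ge C_1$, take the largest available $N\le(k/C_1)^{1-1/d}$. Then the router has at most $k$ nodes, and $N\ge k^{1-1/d}/(2C_1)$. If $2\le k<C_1$, take a single edge of length $1.9$, which is an admissible $1$-router. So $C=2C_1$ works.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $k$ and $d$, and let $G$ be the $N$-router of Proposition~\ref{prop:router}. Let $H$ be a graph of maximum degree $4$ with $M$ vertices, where $M$ is large compared with $k$ and $d$.

\paragraph{Routing the edges of $H$.}
Assign to each vertex $u$ of $H$ a source index $a(u)$, with at most $\lceil M/N\rceil$ vertices per index. Orient the edges of $H$ arbitrarily. For each ordered pair $(a,a')$, distribute the edges $uv$ with $a(u)=a$ and $a(v)=a'$ as evenly as possible among the $N$ sinks. An edge $uv$ that is assigned to $t_c$ is routed along $Q_{a(u),c}$ and then back along $Q_{a(v),c}$. This is the two-phase routing of Valiant and Brebner~\cite{VB}.

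Each path $Q_{a,c}$ is used at most $4\lceil M/N\rceil/N+2N$ times. Each node of $G$ is therefore visited at most $4\lceil M/N\rceil+2N^2$ times.

\paragraph{The $G$-instance.}
Place an \emph{item} for each vertex $u$ of $H$ at $s_{a(u)}$. Place a new item at every interior position of every route. Each item is to receive one of three colors. Along the route of an edge $uv$, from the item of $u$ to the item of $v$, require consecutive items to have equal colors, except that the last two must have different colors. These requirements can be met if and only if $H$ is $3$-colorable. Each of them concerns two items at adjacent nodes.

Every node holds at most $5\lceil M/N\rceil+2N^2\le6M/N$ items. Split them into $g$ groups of size at most $\lceil6M/(Ng)\rceil$, and let one variable record the colors in each group. Forbid every pair of values that violates a requirement. This gives an equivalent $G$-instance. Since $g\ge d/13$ and $N\ge k^{1-1/d}/C$, its domain size is
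\[
q=3^{\lceil6M/(Ng)\rceil}=O\bigl(2^{130CM/(dk^{1-1/d})}\bigr).
\]

\paragraph{Running time.}
Apply Proposition~\ref{prop:gadget}. If $G$ has fewer than $k$ nodes, add one point for each missing node, far from all other points. Each such point needs a ball of its own. We obtain $n=O(q^2)$ points with $O(M)$-bit coordinates in time $q^2M^{O(1)}$.

A $(1+\eps)$-approximation with $\eps=\tau/6$ decides whether $H$ is $3$-colorable, because $(1+0.6\tau)(1+\tau/6)<1+0.8\tau$. Moreover, $n/\eps=O(q^{10})$. Either of the two algorithms excluded by the theorem would thus decide $3$-colorability in time
\[
\bigl(2^{260CM/d}+2^{1300C\delta M}\bigr)\cdot M^{O(1)} .
\]
Take $\delta=c_0/(2600C)$, and take $d_0\ge520C/c_0$ large enough for Propositions~\ref{prop:gadget} and~\ref{prop:router}. The time is then $2^{c_0M/2}M^{O(1)}$, which contradicts Lemma~\ref{lem:col}. \qed

\section{The Algorithm}\label{sec:alg}

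Let $P$ be the input. We treat both versions of the problem at once, using a set $\mathcal C\supseteq P$ of candidate centers. For the discrete problem, $\mathcal C=P$. For the continuous problem, $\mathcal C$ consists of the centers of the smallest enclosing balls of all nonempty subsets of at most $d+1$ input points, so $|\mathcal C|\le n^{d+1}$. In the latter case, any subset of $P$ that fits in a ball of radius $r$ also fits in such a ball centered in $\mathcal C$.

The optimal radius is the distance between a point of $P$ and a point of $\mathcal C$, and we try all these distances. All tests compare rational squared distances. Radius zero is trivial, so in the description we scale the radius to $1$. A \emph{cover} of $Q\subseteq P$ is a subset of $\mathcal C$ whose unit balls cover $Q$.

\subsection{A Separator}

\begin{lemma}\label{lem:sep}
Let $S$ be a minimum cover of $Q\subseteq P$, and let $j=|S|\ge1$. There is a partition $S=X\cup S_1\cup S_2$ such that
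\[
|X|\le5000\sqrt d\,j^{1-1/d},\qquad|S_1|,|S_2|\le0.9j,
\]
and every point of $S_1$ is at distance at least $5$ from every point of $S_2$.
\end{lemma}

\begin{proof}
Put $\rho=j^{1/d}$. If $\rho\le5000\sqrt d$, take $X=S$. Assume otherwise.

A ball of radius $R$ contains at most $(2R+3)^d$ points of $S$. Indeed, the points of $Q$ covered by these centers lie in a ball of radius $R+1$. Take a maximal subset of these points with pairwise distances greater than $1$. It covers them all, and by a volume argument it has size at most $(2R+3)^d$. The claim follows because $S$ is minimum.

For $R=\rho/5$ we have $(2R+3)^d\le(\rho/2)^d\le j/4$. So at least $3/4$ of the ordered pairs in $S\times S$ are at distance more than $R$.

Let $z$ be a standard Gaussian vector. For each such pair $(x,y)$ we have $\Pr[\,|\ip{z}{x-y}|<R/10\,]\le0.08$. Also $\Pr[\,\|z\|>10\sqrt d\,]\le0.01$ by Markov's inequality. Since $0.75\cdot0.92-0.01=0.68$, there is a unit vector $u$ such that at least $68\%$ of all ordered pairs satisfy
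\[
|\ip{u}{x-y}|\ge w,\qquad\text{where } w=\frac{R}{100\sqrt d}=\frac{\rho}{500\sqrt d}>10 .
\]

Project $S$ onto $u$. Let $I$ be the closed interval from the $\lceil j/10\rceil$-th smallest projection to the $\lceil j/10\rceil$-th largest. It contains at least $0.8j$ projections. If it were shorter than $w$, at least $64\%$ of the pairs would have projected distance less than $w$, a contradiction.

Hence $I$ contains at least $w/10$ disjoint open intervals of length $5$. One of them contains at most $10j/w=5000\sqrt d\,j^{1-1/d}$ projections. Let $X$ be the set of centers that project into it, and let $S_1,S_2$ be the sets of centers on its two sides. Each side has at least $j/10$ centers, and therefore at most $0.9j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Put $s(j)=\min\{j,\,5000\sqrt d\,j^{1-1/d}\}$. We define a procedure $\textsc{Cover}(Q,j)$ that returns the minimum size of a cover of $Q$ if this size is at most $j$, and returns $\infty$ otherwise.

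If $Q=\emptyset$, return $0$. If $Q\ne\emptyset$ and $j=0$, return $\infty$. Otherwise, do the following for every $X\subseteq\mathcal C$ with $|X|\le s(j)$. Delete from $Q$ the points covered by $X$. Split the remaining points into the connected components $Q_1,Q_2,\dots$ of the graph that joins points at distance at most $2$. Compute
\[
|X|+\sum_i\textsc{Cover}(Q_i,\lfloor0.9j\rfloor).
\]
Return the smallest of these values if it is at most $j$, and $\infty$ otherwise.

\paragraph{Correctness.}
We use induction on $j$. Every finite value that is computed is an upper bound on the size of some cover, and that cover can be recovered from the recursion. Conversely, let $S$ be a minimum cover with $|S|\le j$, and take $X,S_1,S_2$ from Lemma~\ref{lem:sep}. Then $|X|\le s(j)$, so the procedure tries $X$.

A point covered by $S_1$ and a point covered by $S_2$ are at distance at least $3$. Each component $Q_i$ is therefore covered by $S_1$ alone or by $S_2$ alone, so its recursive call returns the minimum size of its cover. No unit ball meets two components. Hence these minima sum to at most $|S|-|X|$, and the procedure returns $|S|$.

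\paragraph{Running time.}
A call with budget $j\ge1$ makes at most $n(|\mathcal C|+1)^{s(j)}$ recursive calls, and spends polynomial time on each choice of $X$. Since $1-1/d\ge1/2$,
\[
\sum_{i\ge0}s(0.9^ik)\le\min\{10k,\ 20\cdot5000\sqrt d\,k^{1-1/d}\}=O(s),
\]
where $s=\min\{k,\sqrt d\,k^{1-1/d}\}$. The recursion has depth $O(s)$ as well, because $s(j)\ge1$ for $j\ge1$. The total time, including the search over radii, is $(n|\mathcal C|)^{O(s)}$ times a polynomial in the input length. This is $n^{O(ds)}$ for the continuous problem and $n^{O(s)}$ for the discrete problem. \qed

\end{document}
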